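\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\ho}{\mathrm{ho}\,}
\newcommand{\hT}{\mathrm hT}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator*{\colim}{colim}

\title{A short construction of the $T$-algebra spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson and Noel constructed a spectral sequence which compares maps of
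algebras over a simplicial monad $T$ with maps of algebras over the induced
monad on the homotopy category. We give a shorter proof of their theorem,
under the same hypotheses. The totalization defining the spectral sequence
is represented by an algebra built entirely in the underlying category.
This algebra is cofibrant because points of the totalization lift one
simplex at a time, and one explicit homotopy shows that it is equivalent
to the source. The argument uses no colimits or tensors of algebras and no
homotopy theory of simplicial algebras.
\end{abstract}

\maketitle

\section{Introduction}

Suppose one has found a map of ring spectra which respects power
operations, as Ando did for complex orientations of Lubin--Tate spectra
\cite{And95}. Such a map is a morphism of algebras over a monad on the
stable homotopy category. One would like to know whether it comes from an
$E_\infty$ map, that is, from a morphism of algebras over the point-set
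monad. The main theorem of Johnson and Noel \cite[Thm.~A, \S4.1]{JN14}
provides a spectral sequence for this question, for a general monad $T$.
We write $U\colon\cC_T\to\cC$ for the forgetful functor on $T$-algebras.

\begin{thmA}[Johnson--Noel]
Let $T$ be a simplicial Quillen monad (Definition~\ref{def:quillen}) on a
simplicial model category $\cC$, and assume that $T$ commutes with
geometric realization. Let $X$ and $Y$ be $T$-algebras, and let
$\widetilde X\to X$ be a bar cofibrant replacement
(Definition~\ref{def:bar}). Then $T$ induces a monad $\hT$ on $\ho\cC$,
and there is a spectral sequence with the following properties.
\begin{enumerate}
\item $E_1^{0,0}=\ho\cC(UX,UY)$.
\item $E_2^{0,0}$ is the subset $(\ho\cC)_{\hT}(UX,UY)$ of maps of
  $\hT$-algebras.
\item When an algebra map $\varepsilon\colon X\to Y$ is chosen as base
  point, there is conditional convergence
  \[
  E_2^{s,t}=\pi^s\pi_t\bigl(\cC^d(T^\bullet U\widetilde X,UY),\varepsilon\bigr)
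  \Longrightarrow\pi_{t-s}\bigl(\cC_T^d(X,Y),\varepsilon\bigr).
  \]
\item The differentials $d_r[f]$ obstruct lifting $[f]$ to a map of
  $T$-algebras.
\item The edge maps
  $\pi_0\cC_T^d(X,Y)\twoheadrightarrow E_\infty^{0,0}
  \hookrightarrow E_2^{0,0}\hookrightarrow E_1^{0,0}$
  are given by the forgetful functors.
\item Functorial bar cofibrant and fibrant replacements in $\cC_T$ make
  the spectral sequence contravariant in $X$ and covariant in $Y$.
\item Let $\phi\colon T_1\to T_2$ be a map of simplicial monads, both
  satisfying the hypotheses on $T$, and let
  $\phi^*\colon\cC_{T_2}\to\cC_{T_1}$ be restriction. If $X$ and $Y$ are
  $T_2$-algebras and $X$ has a bar cofibrant replacement $\widetilde X$
  for which $\phi^*\widetilde X$ has one too, then $\phi$ induces a map
  from the spectral sequence for $T_2$ to the one for $T_1$.
\end{enumerate}
\end{thmA}

Here $E_\infty^{0,0}$ consists of the classes which lift through the whole
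totalization tower. Example~\ref{ex} shows that this reading is forced:
the surjectivity in (5) is false for $\bigcap_rE_r^{0,0}$.

The spectral sequence is that of the cosimplicial space
$Z=\cC(T^\bullet U\widetilde X,UY)$, with $Y$ fibrant. The substance of
the theorem is that $Z$ is fibrant and that $\Tot Z$ is the derived
mapping space. In \cite[\S\S3.2--3.3]{JN14} this is proved by studying the
bar resolution as a simplicial algebra. Reedy cofibrancy is transferred to
it from an auxiliary category of diagrams. The general theorems on Reedy
cofibrant objects are then applied in $\cC_T$. Finally, the realization in
$\cC_T$ is compared with the one in $\cC$, using canonical presentations,
so that a contraction due to May can be invoked.

We study $\Tot Z$ as a functor of $Y$ instead. An interchange of limits
shows that it is represented by an algebra $P$
(Section~\ref{sec:algebras}). Axiom SM7, applied in $\cC$, shows both that
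$Z$ is fibrant and that $P$ is cofibrant, and a single formula contracts
$P$ onto $\widetilde X$ (Section~\ref{sec:resolution}). Thus the Reedy
theory of simplicial algebras and the second realization drop out. So does
the adjoint lifting theorem, which \cite{JN14} uses for (7). Theorem~A is
deduced in Section~\ref{sec:ss}. Beyond elementary facts about model
categories we quote only the Bousfield--Kan spectral sequence of an
arbitrary fibrant cosimplicial space, and we use no result of \cite{JN14}.

\subsection*{Related work}
The closest earlier work is \cite{JN14}, which builds on Rezk's notes
\cite{Rez98}. We keep its cosimplicial space and its observation that the
degeneracies of the bar resolution are free. Two of our three lemmas are
classical, and we include direct proofs. Lemma~\ref{lem:represent} is the
creation of colimits by a monadic functor (for realizations see
\cite[\S12]{May72} and \cite[\S X.1]{EKMM97}), and
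Lemma~\ref{lem:contract} is the extra degeneracy argument of
\cite[Prop.~9.8]{May72}. Proving cofibrancy through the represented
functor is also a familiar device. Fresse uses it for algebras over
operads \cite{Fre09}. For dg-monads, Bourke and Garner \cite{BG16} show
that the bar construction is a cofibrant replacement classifying coherent
maps.

There are other approaches to the bar resolution. Those of Hess
\cite{Hes10}, Blumberg and Riehl \cite{BR14}, and Sulyma \cite{Sul16}
compute maps out of a cocompletion of $X$, which must then be compared with
$X$. Lurie's monadicity theorem \cite[\S4.7]{Lur17} has the same input,
since one must show that $U$ preserves the homotopy colimit of the
resolution. Thickened bar constructions are treated in \cite{BeR17} and
\cite[\S8.3]{GKRW18} under further axioms on the monad. The recent
monadicity theorem of Kong, May, and Zou \cite{KMZ26} allows monads which
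do not commute with realization, but it assumes Reedy cofibrancy and
weakens the notion of algebra map.

\subsection*{Conventions}
Spaces are simplicial sets. Simplicial model categories are tensored and
cotensored, $\cC(V,W)$ is the mapping space, and $\cC^d(V,W)$ is the
mapping space from a cofibrant replacement of $V$ to a fibrant replacement
of $W$. Axiom SM7 says that for a cofibration $K\to L$ and a fibration
$W\to W'$ the map
\[
\cC(L,W)\longrightarrow\cC(K,W)\times_{\cC(K,W')}\cC(L,W')
\]
is a Kan fibration, acyclic if either given map is. We use two of its
standard consequences \cite[Ch.~9]{Hir03}. Simplicial homotopy equivalences
are weak equivalences, and mapping into a fibrant object preserves weak
equivalences between cofibrant objects. For a cosimplicial space $Z$, the
space of maps $\Delta^\bullet\to Z$ is written $\Tot Z$.

\section{Algebras over a monad}\label{sec:algebras}

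Let $T$ be a simplicial monad on a simplicial model category $\cC$, with
unit $e$ and multiplication $\mu$. Write $F$ for the free algebra functor
and $\mu_Y\colon TUY\to UY$ for the structure map of an algebra $Y$. The
space $\cC_T(X,Y)$ is the equalizer of
\begin{equation}\label{eq:equalizer}
\cC(UX,UY)\rightrightarrows\cC(TUX,UY),
\qquad g\mapsto\mu_Y\circ Tg,\quad g\mapsto g\circ\mu_X,
\end{equation}
and $\cC_T(FV,Y)\cong\cC(V,UY)$.

\begin{defn}\label{def:quillen}
The monad $T$ is \emph{simplicial Quillen} if $\cC_T$ is a simplicial
model category in which $f$ is a weak equivalence exactly when $Uf$ is,
and $U$ preserves fibrations and acyclic fibrations.
\end{defn}

The realization of a simplicial object $A$ in $\cC$ is
$|A|=\int^n\Delta^n\otimes A_n$. We regard the maps
$\iota_n\colon\Delta^n\otimes A_n\to|A|$ also as $n$-simplices of
$\cC(A_n,|A|)$. They are \emph{universal}, in that composition with them
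gives an isomorphism $\cC(|A|,W)\cong\Tot\cC(A_\bullet,W)$ for every $W$.
To say that $T$ \emph{commutes with geometric realization} means that the
canonical map $|TA|\to T|A|$ is an isomorphism for every $A$.
Equivalently, the simplices $T\iota_n$ are universal for $TA$.

\begin{lem}\label{lem:represent}
Suppose that $T$ commutes with geometric realization, and let $B$ be a
simplicial $T$-algebra. Then $|UB|$ underlies an algebra $P$ for which
composition with the $\iota_n$ is an isomorphism
\[
\cC_T(P,Y)\cong\Tot\cC_T(B_\bullet,Y)
\]
for every algebra $Y$.
\end{lem}

\begin{proof}
Define $\mu_P\colon T|UB|\to|UB|$ by
$\mu_P\circ T\iota_n=\iota_n\circ\mu_{B_n}$. The unit and associativity
laws can be tested on the universal simplices $\iota_n$ and $T^2\iota_n$,
where they reduce to the laws for $B_n$. Composition with $\iota_n$ and
$T\iota_n$ identifies the pair \eqref{eq:equalizer} for $(P,Y)$ with the
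totalization of the pairs \eqref{eq:equalizer} for $(B_\bullet,Y)$, and
$\Tot$ preserves equalizers.
\end{proof}

\section{The bar resolution of a $T$-algebra}\label{sec:resolution}

The bar resolution of an algebra $X$ has $B_nX=(FU)^{n+1}X=FT^nUX$. The
face $d_i$ applies the counit to the $i$th factor $FU$, counting from $0$
on the left, and iterating the counit gives an augmentation
$a_n\colon B_nX\to X$. The degeneracies are $s_i=F\sigma_i$, where
$\sigma_i=T^ieT^{n-i}\colon T^nUX\to T^{n+1}UX$. Put
\[
Z(X,Y)=\cC_T(B_\bullet X,Y),\qquad Z^n(X,Y)\cong\cC(T^nUX,UY).
\]
On $g\in\cC(T^nUX,UY)$ the cosimplicial operators are
\begin{equation}\label{eq:operators}
\begin{gathered}
d^0g=\mu_Y\circ Tg,\qquad
d^ig=g\circ T^{i-1}\mu T^{n-i}\quad(1\le i\le n),\\
d^{n+1}g=g\circ T^n\mu_X,\qquad
s^ig=g\circ\sigma_i\quad(0\le i<n).
\end{gathered}
\end{equation}
The augmentation induces a natural map
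\[
\kappa\colon\cC_T(X,Y)\longrightarrow\Tot Z(X,Y),
\]
whose projection to $Z^0(X,Y)=\cC(UX,UY)$ is the forgetful map $U$. We
will show that $\kappa$ is a weak equivalence.

\subsection{Lifting}

\begin{defn}\label{def:bar}
A cofibrant algebra $X$ is \emph{bar cofibrant} if for all $n\ge0$ the map
\[
\ell_n\colon L_n=\colim_{[n]\twoheadrightarrow[k],\ k<n}T^kUX
\longrightarrow T^nUX
\]
formed from the $\sigma_i$ is a cofibration in $\cC$. A \emph{bar
cofibrant replacement} is a cofibrant replacement whose source is bar
cofibrant.
\end{defn}

This is the Reedy condition of \cite[\S3.3]{JN14}, written out. It implies
that each $T^nUX$ is cofibrant \cite[\S15.3]{Hir03}. Dually, a cosimplicial
space $Z$ is \emph{fibrant} if the maps
$Z^n\to M^nZ=\lim_{[n]\twoheadrightarrow[k],\,k<n}Z^k$ are Kan fibrations.

\begin{lem}\label{lem:lift}
Let $X$ be bar cofibrant.
\begin{enumerate}
\item[(a)] If $UY$ is fibrant, then $Z(X,Y)$ is fibrant.
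\item[(b)] If $q\colon Y\to Y'$ is an algebra map and $Uq$ is an acyclic
  fibration, then $\Tot Z(X,Y)\to\Tot Z(X,Y')$ is surjective on vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Z=Z(X,Y)$ and $Z'=Z(X,Y')$. Since $s^i=\sigma_i^*$, the map
$Z^n\to M^nZ$ is $\ell_n^*\colon\cC(T^nUX,UY)\to\cC(L_n,UY)$. So SM7 gives
(a), and in case (b) it shows that the right-hand map below is an acyclic
fibration:
\[
\begin{CD}
\partial\Delta^n @>>> Z^n\\
@VVV @VVV\\
\Delta^n @>>> M^nZ\times_{M^nZ'}Z'^{\,n}.
\end{CD}
\]
A vertex of $\Tot Z'$ is a sequence of simplices
$z'_n\colon\Delta^n\to Z'^{\,n}$ compatible with cofaces and
codegeneracies. Suppose compatible lifts $z_0,\dots,z_{n-1}$ have been
found. The cofaces prescribe the boundary of $z_n$, and the codegeneracies
prescribe its image in $M^nZ$. Together with $z'_n$ these data form a
square as displayed, which commutes by the compatibility of the earlier
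choices. Take $z_n$ to be a diagonal filler.
\end{proof}

\subsection{Contraction}

\begin{lem}\label{lem:contract}
For every algebra $X$, the map $p\colon|UB_\bullet X|\to UX$ induced by
the augmentation is a simplicial homotopy equivalence.
\end{lem}

\begin{proof}
Put $A=UB_\bullet X$ and $j=\iota_0\circ e\colon UX\to A_0\to|A|$. Then
$pj=\mu_X\circ e=\id$. For $\alpha\colon[m]\to[n]$, let
$\alpha^+\colon[m+1]\to[n+1]$ fix $0$ and send $i+1$ to $\alpha(i)+1$. Let
$v\colon[0]\to[n+1]$ be the vertex $0$. By construction $A_{n+1}=TA_n$,
$A(\alpha^+)=TA(\alpha)$, and $A(v)=TUa_n$. Naturality of $e$ and the unit
law therefore give, for $e\colon A_n\to A_{n+1}$,
\[
A(\alpha^+)\circ e=e\circ A(\alpha),\qquad
d_0\circ e=\id,\qquad
A(v)\circ e=e\circ Ua_n.
\]
Define $h_n\colon\Delta^1\times\Delta^n\to\Delta^{n+1}$ on vertices by
$(0,i)\mapsto0$ and $(1,i)\mapsto i+1$. We have
$h_n\circ(1\times\alpha)=\alpha^+\circ h_m$, so by the first identity the
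maps
\[
\iota_{n+1}\circ(h_n\otimes e)\colon
(\Delta^1\times\Delta^n)\otimes A_n\longrightarrow|A|
\]
glue to a homotopy $\Delta^1\otimes|A|\to|A|$. On $\{1\}\times\Delta^n$
the map $h_n$ is $d^0$, so by the second identity the homotopy ends at
$\id$. On $\{0\}\times\Delta^n$ it is constant at $v$, so by the third the
homotopy begins at $jp$.
\end{proof}

\subsection{The totalization}

\begin{prop}\label{prop:main}
Let $T$ be simplicial Quillen and commute with geometric realization. If
$X$ is bar cofibrant and $Y$ is fibrant, then $Z(X,Y)$ is fibrant and
$\kappa\colon\cC_T(X,Y)\to\Tot Z(X,Y)$ is a weak equivalence.
\end{prop}

\begin{proof}
Fibrancy is Lemma~\ref{lem:lift}(a). By Lemma~\ref{lem:represent} an
algebra $P$ with $UP=|UB_\bullet X|$ represents $\Tot Z(X,-)$. The vertex
$\kappa(\id_X)$ is then an algebra map $p\colon P\to X$, and $\kappa=p^*$.
Lemma~\ref{lem:lift}(b) says that maps out of $P$ lift along acyclic
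fibrations of algebras, so $P$ is cofibrant. By Lemma~\ref{lem:contract},
$p$ is a weak equivalence. As $X$ is cofibrant and $Y$ is fibrant, $p^*$
is a weak equivalence.
\end{proof}

\begin{rmk}
The proofs of the three lemmas make no use of a model structure on
$\cC_T$. For any simplicial monad commuting with realization, and any
algebra $X$ whose maps $\ell_n$ are cofibrations, they produce an
underlying equivalence $P\to X$ whose source lifts against all underlying
acyclic fibrations.
\end{rmk}

\section{The spectral sequence and an example}\label{sec:ss}

\subsection{The Bousfield--Kan spectral sequence}
Write $\Tot_nZ$ for the space of maps $\sk_n\Delta^\bullet\to Z$. The
following is the general result that we quote.

\begin{thm}[{\cite[\S\S X.6--7]{BK72}, \cite[\S\S2, 4, 5]{Bou89}}]
\label{thm:BK}
For a fibrant cosimplicial space $Z$, the spaces $\Tot_nZ$ form a tower of
Kan fibrations with $\Tot_0Z=Z^0$ and limit $\Tot Z$. Its spectral sequence
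is natural in $Z$ and has the following properties.
\begin{enumerate}
\item[(i)] $E_r^{0,0}$ is the image of $\pi_0\Tot_{r-1}Z$ in $\pi_0Z^0$.
  For $r=2$ this is the equalizer of
  $d^0,d^1\colon\pi_0Z^0\to\pi_0Z^1$.
\item[(ii)] For $r\ge2$, a vertex of $\Tot_{r-1}Z$ has an obstruction
  cocycle in $\pi_{r-1}Z^r$, which is zero exactly when the vertex lifts
  to $\Tot_rZ$.
\item[(iii)] A base point in $\Tot Z$ determines terms $E_r^{s,t}$ for
  $t\ge s\ge0$, with $E_2^{s,t}=\pi^s\pi_tZ$, converging conditionally to
  $\pi_{t-s}\Tot Z$.
\end{enumerate}
\end{thm}

The differential on $[f]\in E_r^{0,0}$ is a relation. The values of
$d_r[f]$ are given by the obstructions of the lifts of $f$ to
$\Tot_{r-1}Z$, and it \emph{vanishes} if one of these is zero. Conditional
convergence means that the abutment is the homotopy of the limit of the
tower. It does not assert that any $\lim^1$ term vanishes. The set
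$E_\infty^{0,0}$ is the image of $\pi_0\Tot Z$ in $\pi_0Z^0$.

\subsection{Proof of Theorem A}
The Quillen pair $(F,U)$ induces an adjunction of homotopy categories, and
$\hT$ is its monad. Since $U$ preserves weak equivalences, $\hT$ sends $V$
to $TV^c$, where $V^c\to V$ is an acyclic fibration with cofibrant source.
An algebra $Y$ becomes an $\hT$-algebra by way of $T(UY)^c\to TUY\to UY$.

Replace $X$ by $\widetilde X$ and $Y$ by a fibrant replacement, and take
the spectral sequence of the fibrant cosimplicial space $Z=Z(X,Y)$. Each
$T^nUX$ is cofibrant and $UY$ is fibrant, so $Z^n=\cC^d(T^nUX,UY)$. The
case $n=0$ gives (1).

For (2), let $f\colon UX\to UY$. It factors through $(UY)^c$, because $UX$
is cofibrant. Hence $\hT[f]$ followed by the structure map of $Y$ is
represented by $\mu_Y\circ Tf=d^0f$. The structure map of $X$ followed by
$[f]$ is represented by $f\circ\mu_X=d^1f$. So $[f]$ is a map of
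$\hT$-algebras exactly when it lies in the equalizer of
Theorem~\ref{thm:BK}(i).

By Proposition~\ref{prop:main}, $\kappa$ identifies $\cC_T^d(X,Y)$ with
$\Tot Z$. Theorem~\ref{thm:BK}(iii), with base point
$\kappa(\varepsilon)$, now gives (3). The projection of $\kappa$ to $Z^0$
is $U$, which gives (5). It also shows that $[f]$ comes from an algebra map
exactly when $f$ lifts to $\Tot Z$. Such a lift makes every $d_r[f]$
vanish. Conversely, a compatible sequence of lifts with zero obstructions
is a vertex of $\Tot Z$. This proves (4). Both $Z(X,Y)$ and $\kappa$ are
natural in $X$ and $Y$, which gives (6).

For (7), let $X$ and $Y$ be bar cofibrant and fibrant $T_2$-algebras
respectively. Write $\phi^n\colon T_1^n\to T_2^n$ for $\phi$ applied in
every factor, and define
\[
Z_{T_2}(X,Y)\longrightarrow Z_{T_1}(\phi^*X,\phi^*Y),\qquad
g\longmapsto g\circ\phi^n\quad\text{in degree }n.
\]
We check this against \eqref{eq:operators}. It commutes with the
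codegeneracies and inner cofaces because $\phi$ preserves $e$ and $\mu$. It
commutes with the last coface because $\phi^*X$ has structure map
$\mu_X\circ\phi$. It commutes with $d^0$ by simplicial naturality of
$\phi$:
\[
\mu_Y\circ T_2g\circ\phi^{n+1}=(\mu_Y\circ\phi)\circ T_1(g\circ\phi^n).
\]
Now compose with the map to $Z_{T_1}(X',Y')$ induced by a bar cofibrant
replacement $X'\to\phi^*X$ and a fibrant replacement $\phi^*Y\to Y'$. Since
$\phi^*$ preserves weak equivalences, $X'$ and $Y'$ are also replacements
for the restrictions of the original algebras. The composite is a map of
fibrant cosimplicial spaces, and so induces the required map of spectral
sequences. It is compatible with $\kappa$, so it respects base points and
induces the derived restriction map on abutments. \qed

\subsection{An example on $E_\infty^{0,0}$}
This example is not needed for the proof. It shows that a map can survive
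to every finite page and still fail to lift.

\begin{example}\label{ex}
Let $G$ have order $2$, and let $T=G\times-$ act on spaces. With the
projective model structure on $G$-spaces, $T$ is simplicial Quillen and
commutes with realization. The free $G$-space $X=EG$ is bar cofibrant,
since $\ell_n$ is the inclusion into $G^n\times X$ of the tuples with some
entry equal to $1$. Let $Y$ be the singular complex of the double cover of
$W=\bigvee_{n\ge1}\RP^n$ which restricts to $S^n$ over each summand. Then
\[
\Tot_nZ(X,Y)\cong\Map_G(\sk_nEG\times X,Y).
\]
This space is nonempty, because a free $G$-complex of dimension $n$ maps
equivariantly to $S^n$. As $Y$ is connected, every $E_r^{0,0}$ is a single
point.

However, $\Tot Z(X,Y)$ is empty. A vertex would give, on orbits, a map
$\RP^\infty\to W$ along which the double cover pulls back nontrivially. The
character $\pi_1W\to\mathbb Z/2$ of the cover is the sum of the characters
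of the summands. So some projection $\RP^\infty\to\RP^n$ would be nonzero
on $H^1(-;\mathbb F_2)$. This is impossible, since the $(n+1)$st power of
the generator vanishes on $\RP^n$ and not on $\RP^\infty$.

Adding a disjoint fixed point to $Y$ supplies a base point. Then
$\bigcap_rE_r^{0,0}$ has two elements, and only one of them comes from
$\pi_0\cC_T^d(X,Y)$.
\end{example}

\end{document}
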